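\documentclass[a4paper,amsfonts,amssymb,amsmath,preprint,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\begin{document}

\title{Generalized free energy landscape of charged AdS black holes as a global minimum of the Euclidean action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The generalized free energy of a black hole phase transition has been derived by evaluating the Euclidean action on a chosen family of symmetric instantons. This leaves open whether distorted or fragmented black holes have a lower free energy and offer an easier transition path. We answer this question for charged black holes in four-dimensional anti-de Sitter space. We consider all static configurations that obey the constraints and have an area-minimizing horizon, with no symmetry, any topology and any number of horizon components. At fixed charge $Q$ and total horizon area $4\pi r_+^2\geq4\pi Q^2$, the conical Reissner-Nordstr\"om-AdS instanton has the least action. This range contains both wells and the barrier of the small/large black hole transition. For a single horizon the result extends down to extremality, and the minimizing exterior is unique. The main step is a sharp Penrose inequality with charge and negative cosmological constant, which we deduce from the recently posted asymptotically flat inequality.
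\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the free energy landscape description of black hole phase transitions, the horizon radius $r_+$ is an order parameter that diffuses in a potential \cite{LiWang20,LiZhangWang20}. For the Reissner-Nordstr\"om anti-de Sitter (RNAdS) black hole of charge $Q$ in a bath of temperature $T=1/\beta$, the potential is
\begin{equation}\label{F}
F(r_+)=\frac{r_+}{2}\left(1+\frac{r_+^2}{L^2}+\frac{Q^2}{r_+^2}\right)-\pi Tr_+^2\;.
\end{equation}
Li and Wang \cite{LiWang22} showed that $\beta F$ is the action of the Euclidean RNAdS geometry with a conical singularity at the horizon. Their derivation has been extended to Gauss-Bonnet gravity \cite{LiWang23} and recast in the Iyer-Wald formalism \cite{WuLiuWei}. The geometries are now understood as constrained saddle points \cite{Marolf}, most recently in $f(\mathrm{Riemann})$ theories \cite{WuLiuLiuWei}.

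These works show that the action is stationary on a chosen symmetric family. A landscape should have a stronger property: at each value of the order parameter, it should be the lowest free energy available. Thermal noise does not respect spherical symmetry. If a distorted horizon, or a group of several horizons, had the same area and a lower action, then the transition could bypass the barrier of Eq.~(\ref{F}).

Excluding this amounts to proving a Penrose inequality with both charge and a negative cosmological constant. Such an inequality is known in spherical symmetry \cite{Kunduri} and for a class of graphs \cite{ChenLiZhou}. The usual inverse mean curvature flow argument fails in AdS space \cite{Neves}. For $Q=0$, the inequality was proved near the Schwarzschild-AdS metric by Ambrozio \cite{Ambrozio}, and in general in two recent preprints of OpenAI \cite{OAImax,OAInonmax}. A companion preprint \cite{OAIcharge} includes charge but has no cosmological constant. To our knowledge the charged AdS case, which governs the small/large black hole transition, has remained open.

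In this paper we obtain two results on the action $I_E$ of the static configurations defined in Sec.~\ref{sec:action}. In both, $4\pi r_+^2$ is the total horizon area, and no spatial symmetry is assumed.

(A) \emph{For any topology and any number of horizon components,}
\begin{equation}\label{A}
\frac{I_E}{\beta}\geq
\begin{cases}
F(r_+)\;,& r_+\geq|Q|\;,\\[2pt]
|Q|+\dfrac{r_+^3}{2L^2}-\pi Tr_+^2\;,& r_+\leq|Q|\;.
\end{cases}
\end{equation}

(B) \emph{If the spatial slice is diffeomorphic to the exterior of a connected closed surface in $\mathbb R^3$, then $I_E\geq\beta F(r_+)$ for every $r_+$. Equality forces the slice to contain the whole RNAdS exterior $r>r_+$, with its Coulomb field.}

Both proofs use the asymptotically flat charged Penrose inequality of Ref.~\cite{OAIcharge}. We state it in Sec.~\ref{sec:hyp} and do not reprove it. Several ideas are also borrowed. That a nonlinear electrostatic stress can produce the term $r_+^3$ is due to Ref.~\cite{OAImax}, whose theorem already contains our inequalities for $Q=0$. We construct a smooth stress that obeys the dominant energy condition exactly. Replacement of a hyperboloidal end by a flat one was carried out for neutral data in Ref.~\cite{OAIend}; our charged version uses Bartnik's quasi-spherical metrics \cite{Bartnik}. The stress method is not sharp near extremality, so (B) requires a different argument. It uses the monotonicity of the Hawking mass along stable surfaces of constant mean curvature \cite{Bray,Ambrozio}. We apply this to outermost surfaces, which may jump, in the spirit of Ref.~\cite{EichmairKoerber}.

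In Sec.~\ref{sec:action} we compute the action without symmetry. In Sec.~\ref{sec:hyp} we derive a mass bound that is used to prove (A) in Sec.~\ref{sec:multi} and (B) in Sec.~\ref{sec:single}. The scope of the results is discussed in Sec.~\ref{sec:conc}.

\section{Generalized free energy of black holes without symmetry}
\label{sec:action}

In this section we define the fluctuating black holes and reduce their action to $\beta M-S$. The reduction is standard \cite{WhitingYork,BBWY,BTZ,HawkingHorowitz}, and we include it to fix the conventions. We set $G=1$, and $L=1$ unless $L$ is displayed.

Consider a static Euclidean metric
\begin{equation}
ds^2=N^2d\tau^2+g\;,\qquad 0\leq\tau\leq\beta\;.
\end{equation}
Here $g$ is a smooth metric on a connected oriented three-manifold $X$ with one end and a nonempty compact boundary $\mathcal H$, the horizon. The lapse $N$ is positive in the interior. It vanishes on $\mathcal H$, with a constant slope $2\pi/\beta_H$ on each component. The unit normal $\nu$ of a surface points toward infinity unless stated otherwise. Its second fundamental form is $k$, and $H=\tr k$. The electric field $E$ defines the flux form $\omega=\iota_E\,dV$. Whenever we change the metric, we keep $\omega$ fixed.

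We require that $X$ becomes a compact manifold $\bar X$ when a sphere $x=0$ is added, that $\bar g=x^2g$ and $\omega$ are smooth on $\bar X$, and that $xN\to1$. Near $x=0$ the metric has the Fefferman-Graham form
\begin{equation}\label{FG}
g=\frac{dx^2+\sigma_x}{x^2}\;,\qquad
\sigma_x=\left(1-\frac{x^2}{4}\right)^2\sigma+x^3h+O(x^4)\;,
\end{equation}
where $\sigma$ is the unit round metric. The level sets of $x$ have $H=2+x^2+O(x^3)$, which exceeds $2$ for small $x$. With $\langle\cdot\rangle$ the average over $\sigma$, the mass aspect, the energy and the charge are
\begin{equation}
m=\frac34\tr_\sigma h\;,\qquad M=\langle m\rangle\;,\qquad Q=\frac1{4\pi}\oint\omega\;.
\end{equation}
In the coordinate $r=1/x-x/4+mx^2/3$, Eq.~(\ref{FG}) becomes
\begin{equation}\label{areagauge}
g=\frac{dr^2}{1+r^2-2m/r}+r^2\sigma+\frac{\mathring h}{r}+O(r^{-4})\;.
\end{equation}
A ring denotes the traceless part. The remainder is measured in the norm of $g$, together with its covariant derivatives.

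We call such a configuration a \emph{fluctuating black hole} if two conditions hold. First, it obeys the constraints
\begin{equation}\label{constraints}
R+6-2|E|^2=16\pi\rho_{\rm m}\geq0\;,\qquad \dv E=0\;,
\end{equation}
where $R$ is the scalar curvature of $g$ and $\rho_{\rm m}$ is the energy density of any neutral matter. Second, $\mathcal H$ is minimal, and no surface enclosing it has a smaller area. The other field equations are not imposed. The order parameter is defined by $|\mathcal H|=4\pi r_+^2$.

At fixed charge the action is
\begin{equation}
I_E=-\frac1{16\pi}\int(\mathcal R+6)-\frac1{8\pi}\oint\mathcal K
+\beta\int_XN\left(\frac{|E|^2}{8\pi}+\rho_{\rm m}\right)-I_{\rm AdS}\;.
\end{equation}
Away from the horizon $\mathcal R=R-2\Delta N/N$, and on the cutoff surface $\mathcal K=H+\partial_\nu N/N$. A horizon component of area $\mathcal A$ contributes the conical term $-(1-\beta/\beta_H)\mathcal A/4$ \cite{FursaevSolodukhin}. The integral of $\Delta N$ cancels both the term $\partial_\nu N$ in $\mathcal K$ and the terms containing $\beta_H$. The remaining bulk integrand vanishes by Eq.~(\ref{constraints}). Hence
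\begin{equation}\label{action}
I_E=\frac{\beta}{8\pi}\lim_{r\to\infty}\oint N(H_0-H)-\pi r_+^2=\beta M-\pi r_+^2\;,
\end{equation}
where $H_0=2\sqrt{1+r^2}/r$ is the pure AdS value and $H_0-H=2m/r^3+O(r^{-4})$.

The lapse has dropped out. The problem is therefore to minimize $M$ over $(g,E)$ at fixed $r_+$ and $Q$.

\section{Mass bound for charged hyperboloidal data}
\label{sec:hyp}

Our strategy is to regard $(X,g,E)$ as a slice of an auxiliary spacetime with zero cosmological constant, by giving it an extrinsic curvature $K$. Define
\begin{equation}
2\mu=R+(\tr K)^2-|K|^2\;,\qquad J=\dv K-d\tr K\;.
\end{equation}
The charged dominant energy condition and the trapping condition are
\begin{equation}\label{DEC}
\mu\geq|E|^2+|J|\;,\qquad \dv E=0\;,\qquad H\leq\tr_{\partial X}K\ \text{ on }\partial X\;.
\end{equation}
Let $4\pi r_A^2$ be the infimum of the areas of surfaces enclosing $\partial X$, and put
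\begin{equation}
M_0(r,Q)=
\begin{cases}
\frac12\left(r+Q^2/r\right)\;,& r\geq|Q|\;,\\
|Q|\;,& r\leq|Q|\;.
\end{cases}
\end{equation}
This function is continuous and nondecreasing in $r$. We use the following theorem, quoted for vanishing magnetic field.

\medskip\noindent\textbf{Flat Penrose inequality} (Ref.~\cite{OAIcharge}, Sec.~2). \emph{Let $(g,K,E)$ be smooth complete data satisfying (\ref{DEC}) on a connected oriented three-manifold with nonempty compact boundary and one end. On the end let $g_{ij}-\delta_{ij}=O_2(r^{-a})$, $K_{ij}=O_1(r^{-1-a})$ and $E^i=O_1(r^{-2})$ with $a>1/2$. Let $\mu$ and $|J|$ be integrable, and let the ADM energy, momentum and charge be finite. Then $r_A>0$, and the ADM mass is at least $M_0(r_A,Q)$.}
\medskip

Here $O_j$ also controls $j$ derivatives, each with an extra factor $1/r$. The boundary may be disconnected and the topology is arbitrary.

Now let $g$ and $\omega$ have the asymptotics of Sec.~\ref{sec:action}. Suppose that (\ref{DEC}) holds and that
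\begin{equation}\label{Kasym}
K=\left(1+\frac{\alpha}{r^3}\right)g+\frac{\kappa}{r^3}\,\nu\otimes\nu+O(r^{-4})\;,
\end{equation}
where $\alpha$ and $\kappa$ are smooth functions on the sphere and $\nu$ is the radial unit covector. The aim of this section is to prove
\begin{equation}\label{hyp}
\langle m+\alpha\rangle\geq M_0(r_A,Q)\;.
\end{equation}
We first show that $\langle m_*\rangle\geq M_0(r_A,Q)$ for every smooth function $m_*\geq m+\alpha$ with no $\ell=1$ harmonics. To do so, we modify the data beyond a large radius $r_0$ in three steps. The constants in the error terms are independent of $r_0$.

The first step removes the subleading terms. Let $\zeta$ be a function of $r/r_0$ that falls from $1$ to $0$ on $2r_0\leq r\leq3r_0$. In Eqs.~(\ref{areagauge}) and (\ref{Kasym}), multiply $\mathring h$ and the remainders by $\zeta$, and replace $m,\alpha,\kappa$ by
\begin{equation}
m_1=m+(1-\zeta)\alpha\;,\qquad \alpha_1=\zeta\alpha\;,\qquad \kappa_1=\zeta\kappa+r\zeta'\alpha\;,
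\end{equation}
where a prime is $\partial_r$. Linearizing about the hyperbolic data with $K=g$ gives
\begin{equation}
\mu=\frac{2m_1'}{r^2}+\frac{2(3\alpha_1+\kappa_1)}{r^3}+O(r^{-4})\;,\qquad
J=\left[\frac{2(3\alpha_1+\kappa_1)}{r^3}-\frac{2\alpha_1'}{r^2}\right]\nu+O(r^{-4})\;.
\end{equation}
The leading terms of $\mu$ and $J(\nu)$ both equal $2\zeta(3\alpha+\kappa)/r^3$. Also $3\alpha+\kappa\geq0$, because $\mu\geq0$ for the original data. Thus $\mu-|J|=O(r^{-4})$.

The second step bends the slice. For $r\geq3r_0$ take
\begin{equation}\label{QS}
g=\frac{dr^2}{V^2}+r^2\sigma\;,\qquad
K=\frac{P'}{V^2}dr^2+rP\sigma+Vr^2\mathcal T\;,\qquad
V^2=W^2-\frac{2m_1}{r}\;,
\end{equation}
where $P=P(r)$, $W^2=1+P^2$, and $\mathcal T$ is a traceless tensor on the sphere. For $P=r$ and $\mathcal T=0$ we have $K=g$, which matches the first step. The constraint densities of (\ref{QS}) are exactly
\begin{align}
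2\mu&=\frac{4m_1'}{r^2}-\frac{2V}{r^2}\Delta_\sigma V^{-1}-V^2|\mathcal T|_\sigma^2\;,\label{muQS}\\
J&=V\left[\dv_\sigma\mathcal T-\left(P'-\frac Pr\right)\frac{d_\sigma m_1}{rV^3}\right]\;,\label{JQS}
\end{align}
and in particular $J(\nu)=0$. We choose
\begin{equation}
P=\sinh\left[\zeta_1\!\left(\frac{\ln r}{\ln r_0}\right)\operatorname{arsinh}r\right]\;,
\end{equation}
where $\zeta_1$ falls from $1$ to $0$ on $[2,3]$. Then $P=r$ for $r\leq r_0^2$ and $P=0$ for $r\geq r_0^3$. Moreover $0\leq P\leq r$ and $|P'-P/r|\leq CW/r$.

On $[3r_0,4r_0]$ let $m_1$ increase monotonically from $m+\alpha$ to $m_*$. Afterwards put $m_1=e^{t(r)\Delta_\sigma}m_*$. Here $t(4r_0)=0$, and $t'$ is switched on smoothly in $[4r_0,5r_0]$ to the value $1/(2rW^2)$. All angular derivatives of $m_1$ stay bounded. For $r\geq4r_0$ it has no $\ell=1$ part, so we can solve $(\Delta_\sigma+2)\phi=m_1$ with $\phi$ free of $\ell=1$ harmonics. Set
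\begin{equation}
\mathcal T=\frac{P'-P/r}{rW^3}\left(2\nabla_\sigma^2\phi-\sigma\Delta_\sigma\phi\right)\;,
\end{equation}
which vanishes for $r\leq r_0^2$ and for $r\geq r_0^3$. The tensor in parentheses has divergence $d_\sigma m_1$. Since $W^{-3}-V^{-3}=O(r^{-1}W^{-5})$, Eq.~(\ref{JQS}) gives $|J|=O(r^{-4})$. We also have $V|\mathcal T|_\sigma=O(r^{-2})$ and $V\Delta_\sigma V^{-1}=\Delta_\sigma m_1/(rW^2)+O(r^{-2})$. Therefore
\begin{equation}\label{margin}
\mu-|J|=\frac{2}{r^2}\left(m_1'-\frac{\Delta_\sigma m_1}{2rW^2}\right)+O(r^{-4})\geq-Cr^{-4}\;.
\end{equation}
Because $P\leq r$, the new metric is at least $1-O(r_0^{-3})$ times the old one. In particular $|E|^2=O(r^{-4})$ still holds. The energy condition is thus intact for $r\leq2r_0$ and fails by at most $Cr^{-4}$ beyond.

The third step repairs this failure. In the coefficient of $dr^2$ replace $m_1$ by $m_1+\delta(r)$, where
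\begin{equation}
\delta(r_0)=0\;,\qquad \delta'=C_1\zeta_2/r^2\;,
\end{equation}
and $\zeta_2$ rises monotonically from $0$ to $1$ on $[r_0,2r_0]$. We take $r_0\geq C_1$, so that $0\leq\delta\leq C_1/r_0\leq1$. For $r\geq3r_0$ we use (\ref{QS}) with the new $V$. Then Eq.~(\ref{margin}) gains the term $2\delta'/r^2$, and its error constant is independent of $C_1$.

For $r_0\leq r\leq3r_0$ we keep $K-g$ fixed. The replacement changes only the lapse $l$ of the foliation by spheres, to $l/\sqrt{1-\chi}$ with $\chi=2\delta r^{-3}[1+O(r^{-2})]$. The identity
\begin{equation}
R=R_\Sigma-2\Delta_\Sigma l/l-|k|^2-H^2-2\partial_\nu H
\end{equation}
for the leaves $\Sigma$ shows that $R$ changes by
\begin{equation}
\chi\left(|k|^2+H^2+2\partial_\nu H\right)+H\partial_\nu\chi+O(\delta r^{-5})
=\frac{4\delta'}{r^2}+O\!\left(\frac{\delta+r\delta'}{r^5}\right)\;.
\end{equation}
Since $K-g=O(r^{-3})$, the other terms in $\mu$ and $J$ change by no more than this error. The metric increases, so $|E|$ does not. In this region $\delta\leq3r\delta'$, and hence $\mu-|J|-|E|^2$ increases by at least $\delta'/r^2$ when $r_0$ is large. Choosing first $C_1$ and then $r_0$ large, we obtain (\ref{DEC}) everywhere.

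For $r\geq r_0^3$ the new data have $K=0$, $V^2=1-2(m_1+\delta)/r$, $E^i=O_1(r^{-2})$ and $\mu=O(r^{-4})$. They are asymptotically flat, with charge $Q$ and ADM mass $\langle m_*\rangle+O(1/r_0)$. Their enclosing area is at least $4\pi r_A^2[1-O(r_0^{-3})]$. The flat Penrose inequality and the limit $r_0\to\infty$ give $\langle m_*\rangle\geq M_0(r_A,Q)$.

It remains to remove the condition on the $\ell=1$ harmonics. Under a M\"obius change $\sigma\to e^{2\varphi}\sigma$ of the boundary frame, $m$ is multiplied by $e^{-3\varphi}$ \cite{Wang}, and by Eq.~(\ref{Kasym}) so is $\alpha$. For a function $m_*$ of this weight, $(\langle m_*\rangle,\langle m_*\mathbf n\rangle)$ is a Lorentz vector, where $\mathbf n$ is the position on the unit sphere. Take $m_*=m+\alpha+c$ with a constant $c\geq0$. Whenever its vector is future timelike, the construction applies in the rest frame. The Lorentz norm is then at least $M_0(r_A,Q)>0$. If the vector were not future timelike at $c=0$, a suitable $c$ would make it future timelike with an arbitrarily small norm, which is impossible. We may therefore take $c=0$. The time component is at least the norm, and Eq.~(\ref{hyp}) follows.

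\section{Generalized free energy landscape of multiple charged black holes}
\label{sec:multi}

In this section we prove (A). For a fluctuating black hole, the choice $K=g$ satisfies (\ref{DEC}), but it gives only $M\geq M_0(r_+,Q)$. We construct a better $K$, for which $-\langle\alpha\rangle$ is at least $r_+^3/2$ up to an arbitrarily small error.

Define $D(w)\in[0,1)$, $p_0(w)$ and $G(w)$ for $w\geq0$ by
\begin{equation}
w=\frac{3\sqrt D}{2p_0}\;,\qquad p_0=\sqrt{1-D^{3/2}}\;,\qquad G(w)=\int_0^wD\;.
\end{equation}
They satisfy
\begin{equation}\label{law}
wD-G=2(1-p_0)\;,\qquad 6p_0^2+4p_0wD=6\;.
\end{equation}
The ratio $D/w^2$ is smooth and positive, and equals $4/9$ at $w=0$. For large $w$, $D=1-3/(2w^2)+\cdots$ is a smooth function of $w^{-2}$.

Extend $x$ from a collar $x\leq x_0$, in which its level sets have $H>2$, to a positive function on $X$. We take it constant outside a slightly larger collar, with $|\nabla\ln x|\leq1$. For constants $\epsilon>0$ and $u_0>0$ consider the problem
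\begin{equation}\label{PDE}
\dv\left(\frac{D(w)}{w}\nabla u\right)=0\;,\qquad w=\sqrt{|\nabla u|^2+\epsilon^2x^2}\;,\qquad
u|_{\mathcal H}=u_0\;,\quad u|_{x=0}=0\;.
\end{equation}
We show below that it has a solution that is smooth on $\bar X$. Given the solution, set
\begin{equation}\label{K}
K=p\,g+\frac Dw\,du\otimes du\;,\qquad p=p_0+\frac n2\;,\qquad n=\frac{\epsilon^2x^2D}{w}\;.
\end{equation}
By Eq.~(\ref{law}), $K-(\tr K)g=(D/w)\,du\otimes du-(2+G)g$. Taking the divergence and using Eq.~(\ref{PDE}), we find $J=-n\,d\ln x$. Hence $|J|\leq n$. The eigenvalues of $K$ are $p$, $p$ and $p+wD-n$, so that
\begin{equation}
(\tr K)^2-|K|^2=6p^2+4p(wD-n)=6+2n\left(p_0+wD-\frac n4\right)\geq6+2n\;.
\end{equation}
The last step uses $n\leq wD$ and $p_0+\frac34wD=p_0+9(1-p_0^2)/(8p_0)\geq1$. With Eq.~(\ref{constraints}) we get $\mu\geq|E|^2+|J|$. Since $K$ is positive and $\mathcal H$ is minimal, all of (\ref{DEC}) holds for every $\epsilon$.

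We now solve Eq.~(\ref{PDE}) at fixed $\epsilon$, starting with a priori bounds for smooth solutions. The maximum principle gives $0\leq u\leq u_0$. Let $s=|\nabla u|$, and let $\mathcal D=Ds/w$ be the magnitude of the flux. It increases from $0$ to $1$ with $s$. Near $z=1/s=0$, its logarithm is a smooth function of $(x,z)$, with
\begin{equation}\label{logD}
\ln\mathcal D=-\tfrac12\left(3+\epsilon^2x^2\right)z^2+O(z^4)\;.
\end{equation}

To bound $s$ on the horizon, let $y$ be the distance from $\mathcal H$. For $0\leq y\leq y_0$ with $y_0$ small, the level sets of $y$ have $H\leq C_2y$ for some $C_2>0$. For small $b>0$, define $\psi(y)$ by $\psi(0)=0$ and by requiring that the slope $s=\psi'$ gives $\ln\mathcal D=-C_2(y+b)^2$. Then $\partial_y\mathcal D+H\mathcal D<0$, so $u_0-\psi$ is a strict subsolution. By Eq.~(\ref{logD}), $\psi'\geq c/(y+b)$ with $c>0$, and hence $\psi(y_0)>u_0$ if $b$ is small. Comparison gives $u\geq u_0-\psi$. Thus $s\leq\psi'(0)$ on $\mathcal H$.

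To bound $s$ in the interior, consider $\ln s+C_3u$. It tends to $-\infty$ at infinity. Suppose that its maximum is at an interior point. In this paragraph $\nu=\nabla u/s$, and a dot is the derivative along the integral curves of $\nu$. Equation (\ref{PDE}) says that the level sets $\Sigma$ of $u$ have $H=-(\ln\mathcal D)^{\displaystyle\cdot}$. Their lapse is $z$, so the variation formula for $H$ gives
\begin{equation}\label{Bern}
(\ln\mathcal D)^{\displaystyle\cdot\cdot}=\frac{\Delta_\Sigma z}{z}+\Ric(\nu,\nu)+|k|^2\;.
\end{equation}
At the maximum we have $\nabla_\Sigma z=0$, and hence $\nabla_\nu\nu=0$. We also have $\Delta_\Sigma z\geq0$, $\dot z=C_3$ and $\ddot z\geq0$. The right side of (\ref{Bern}) is at least $-\sup|\Ric|$. Since $\nabla x$ and $\nabla^2x$ are bounded, Eq.~(\ref{logD}) bounds the left side by $-3C_3^2+O(z)$. If we fix $C_3^2>\sup|\Ric|$, then $z$ cannot be small at this point. Together with the horizon estimate, this bounds $s$ on $X$, uniformly for bounded $u_0$.

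On the compact manifold $\bar X$, Eq.~(\ref{PDE}) reads
\begin{equation}
\dv_{\bar g}\left(\frac{D(w)}{w^2}\,\bar w\,\bar\nabla u\right)=0\;,\qquad
\bar w=\sqrt{|\bar\nabla u|_{\bar g}^2+\epsilon^2}\;,\qquad w=x\bar w\;.
\end{equation}
This equation has smooth coefficients and is elliptic up to $x=0$. Since $w$ is bounded, we may modify $D$ at larger $w$ so that it grows quadratically. The derivative of the flux with respect to $\bar\nabla u$ then has eigenvalues comparable to $1+|\bar\nabla u|$, and its derivative with respect to position is $O((1+|\bar\nabla u|)^3)$. These are the natural growth conditions of Ref.~\cite{LU}, Chap.~4. Under them, a bound on $|u|$ gives interior and boundary $C^{1,\gamma}$ bounds, and Schauder theory bounds all higher derivatives. The set of $u_0\geq0$ for which a smooth solution exists is therefore closed. It is also open, because the linearized Dirichlet problem has no zeroth order term and is invertible. It contains $u_0=0$, so a solution exists for every $u_0$.

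Next we estimate the conserved flux $\Phi=\int_{u=\text{const}}\mathcal D$. On the collar $x\leq x_0$, let $\psi(x)$ be the increasing function with $\psi(0)=0$ whose slope $s=x\psi'$ gives $\mathcal D=(x/x_0)^2$. It is a strict supersolution, because $H>2$. Its slope $s$ is $O(x)$ at $x=0$ and diverges like $(x_0-x)^{-1/2}$ at $x_0$. So $\psi$ is bounded by a constant $C_4$ independent of $u_0$, and $u-\psi$ can attain its maximum only at $x=0$. Thus $u\leq C_4$ on the collar.

The level sets with $C_4<u<u_0$ therefore lie in the compact region $Y=\{x\geq x_0\}$. They enclose the horizon, so their areas are at least $4\pi r_+^2$. Since $s(1-\mathcal D)$ is bounded by a constant $C_5$, the coarea formula gives
\begin{equation}
(u_0-C_4)\Phi=\int_{u>C_4}s\,\mathcal D\geq4\pi r_+^2(u_0-C_4)-C_5\Vol(Y)\;.
\end{equation}
Hence $\liminf\Phi\geq4\pi r_+^2$ as $u_0\to\infty$. Only the total area has entered, so the number of components and the topology play no role.

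Finally, write $u=\xi x+O(x^2)$, with $\xi\geq0$ a function on the sphere, and put $G_\epsilon(\xi)=\frac4{27}(\xi^2+\epsilon^2)^{3/2}$. The tensor (\ref{K}) has the form (\ref{Kasym}), with
\begin{equation}
-2\alpha=\xi G_\epsilon'(\xi)-G_\epsilon(\xi)\;,\qquad \Phi=4\pi\langle G_\epsilon'(\xi)\rangle\;.
\end{equation}
Convexity of $G_\epsilon$ gives $-2\alpha\geq\xi_0G_\epsilon'(\xi)-G_\epsilon(\xi_0)$ for any constant $\xi_0$. We take $\xi_0=3r_+/2$, average over the sphere, and use Eq.~(\ref{hyp}) with $r_A=r_+$:
\begin{equation}
M\geq M_0(r_+,Q)+\frac{3r_+\Phi}{16\pi}-\frac{2}{27}\left(\frac{9r_+^2}{4}+\epsilon^2\right)^{3/2}\;.
\end{equation}
Let $u_0\to\infty$ and then $\epsilon\to0$. Restoring $L$, we arrive at the charged AdS Penrose inequality
\begin{equation}\label{PenroseA}
M\geq M_0(r_+,Q)+\frac{r_+^3}{2L^2}\;.
\end{equation}
Together with Eq.~(\ref{action}), this proves (A). For $r_+\geq|Q|$ the conical RNAdS instanton attains the bound. In this range, $F(r_+)$ is exactly the minimum of $I_E/\beta$ at fixed order parameter.

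Let us see what this implies for the phase transition at $Q\neq0$. We have
\begin{equation}
F'(r)=2\pi r\,(T_H-T)\;,\qquad 4\pi T_H=\frac1r+\frac{3r}{L^2}-\frac{Q^2}{r^3}\;.
\end{equation}
Suppose that $T\geq T_H(|Q|)=3|Q|/(4\pi L^2)$. The second line of Eq.~(\ref{A}) then decreases on $[0,|Q|]$ to the value $F(|Q|)$, and $F'(|Q|)\leq0$. The least action among all fluctuating black holes of charge $Q$ is therefore attained by a smooth RNAdS black hole with $T_H=T$.

This temperature range includes the whole double well regime. Indeed, three extrema $r_s<r_m<r_l$ require $T>T_H(r_*)$, where $r_*$ is the local minimum of $T_H$. There $r_*^2=3Q^2+3r_*^4/L^2$, so that $r_*>|Q|$ and
\begin{equation}
4\pi T>\frac{2}{3r_*}+\frac{4r_*}{L^2}>\frac{3|Q|}{L^2}\;.
\end{equation}
Since $T_H$ increases for $r\leq|Q|$, all three extrema lie above $|Q|$. Now take any path of fluctuating black holes from the small to the large black hole along which $r_+$ varies continuously. The horizon may deform, split or merge on the way. The path must cross $r_+=r_m$, and so
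\begin{equation}\label{barrier}
\min_{\text{paths}}\ \sup_{\text{path}}\ \frac{I_E}{\beta}=F(r_m)\;.
\end{equation}
The barrier heights $F(r_m)-F(r_s)$ and $F(r_m)-F(r_l)$ of the one-dimensional landscape are thus exact in this infinite-dimensional space.

\section{Generalized free energy landscape of a single charged black hole}
\label{sec:single}

RNAdS black holes exist down to the extremal radius, given by $r_+^2+3r_+^4=Q^2$. The coldest ones have $r_+<|Q|$, where Eq.~(\ref{PenroseA}) is not sharp. In this section we close this gap for a single horizon and prove (B). We move the horizon outward until its mean curvature approaches $2$, and then apply Eq.~(\ref{hyp}) with $K=g$.

Identify $X$ with the exterior of a connected closed surface in $\mathbb R^3$. All regions below are bounded and include the inside of this surface. For $0<\lambda<2$, let $\Omega_\lambda$ be the union of all smooth regions whose boundary has $H\leq\lambda$. Large spheres have $H>2$, so the maximum principle confines these regions to a fixed compact set. For the data $(g,-\lambda g/2)$, the outward null expansion is $H-\lambda$. It is negative on $\mathcal H$ and positive on a large sphere. Between such barriers, the trapped region has a smooth embedded boundary with zero expansion \cite{AnderssonMetzger,Eichmair}. Thus $\partial\Omega_\lambda$ is smooth, with $H=\lambda$.

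The regions $\Omega_\lambda$ grow with $\lambda$. They have no cavities, since filling a cavity preserves the condition $H\leq\lambda$. By the Jordan-Brouwer theorem, the component $\Omega^0_\lambda$ that contains the horizon has a connected boundary $\Sigma_\lambda$. We write its area as $4\pi\rho(\lambda)^2$.

Minimize area minus $\lambda$ times volume among regions containing $\Omega_\lambda$. The large spheres act as barriers, so a minimizer exists. By obstacle regularity its boundary is $C^{1,1}$. It has $H=\lambda$ almost everywhere, both on and off the obstacle, and is therefore smooth. By the definition of $\Omega_\lambda$, the minimizer is $\Omega_\lambda$ itself. Comparing with $U\cup\Omega_\lambda$, we obtain
\begin{equation}\label{outer}
|\partial U|\geq|\Sigma_\lambda|+\lambda\Vol(U\setminus\Omega_\lambda)\qquad\text{for all }U\supset\Omega_\lambda^0\;.
\end{equation}
In particular $\Sigma_\lambda$ has least area among the surfaces enclosing it, and $\rho$ is nondecreasing. Also $\rho\geq r_+$.

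Apply Eq.~(\ref{outer}) to outward variations along the first eigenfunction of the Jacobi operator $\mathcal L=-\Delta_\Sigma-\Ric(\nu,\nu)-|k|^2$. It follows that $\mathcal L\geq0$. The Gauss equation gives
\begin{equation}\label{L1}
\mathcal L1=\tfrac12R_\Sigma-\tfrac12R-\tfrac34\lambda^2-\tfrac12|\mathring k|^2\;.
\end{equation}
Since $\Sigma_\lambda$ is connected, $\int R_\Sigma\leq8\pi$. Gauss's law and the Cauchy-Schwarz inequality give $\int|E|^2\geq4\pi Q^2/\rho^2$. With Eq.~(\ref{constraints}), we find
\begin{equation}\label{B}
0\leq\int_{\Sigma_\lambda}\mathcal L1\leq4\pi B_Q(\rho,\lambda)\;,\qquad
B_q(\rho,\lambda)=1+3\left(1-\frac{\lambda^2}{4}\right)\rho^2-\frac{q^2}{\rho^2}\;.
\end{equation}
The same argument on $\mathcal H$ gives $B_Q(r_+,0)\geq0$, which is the known area-charge inequality \cite{Gibbons,Simon}.

Consider the charged Hawking mass
\begin{equation}
\mathfrak m_q(\rho,\lambda)=\frac12\left[\rho+\left(1-\frac{\lambda^2}{4}\right)\rho^3+\frac{q^2}{\rho}\right]\;,\qquad
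\partial_\rho\mathfrak m_q=\frac{B_q}{2}\;,\quad \partial_\lambda\mathfrak m_q=-\frac{\lambda\rho^3}{4}\;.
\end{equation}
We show that it is nondecreasing along $\Sigma_\lambda$. For now take $|q|<|Q|$, or $q=0$ if $Q=0$, so that $B_q>0$ on these surfaces.

For $\eta>0$, the solution of $(\mathcal L+\eta)\phi_\eta=1$ is positive. The Cauchy-Schwarz inequality for the quadratic form of $\mathcal L+\eta$ gives
\begin{equation}\label{CS}
|\Sigma_\lambda|^2\leq\int\phi_\eta\,\int(\mathcal L+\eta)1\;.
\end{equation}
Displace $\Sigma_\lambda$ outward by $t\phi_\eta$. Its mean curvature becomes $\lambda+t(1-\eta\phi_\eta)+O(t^2)$, which is less than $\lambda+t$ for small $t>0$. The displaced surface therefore lies in $\Omega^0_{\lambda+t}$. Equation (\ref{outer}) with $U=\Omega^0_{\lambda+t}$ yields
\begin{equation}\label{growth}
|\Sigma_{\lambda+t}|\geq|\Sigma_\lambda|+\lambda t\int\phi_\eta-O(t^2)\;.
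\end{equation}
Combining Eqs.~(\ref{B}), (\ref{CS}) and (\ref{growth}), and then letting $\eta\to0$, we get
\begin{equation}
\liminf_{t\downarrow0}\frac{\rho(\lambda+t)-\rho(\lambda)}{t}\geq\frac{\lambda\rho^3}{2B_q}\;.
\end{equation}
Since $B_q$ increases with $\rho$, the function $\mathfrak m_q$ increases with $\rho$ above any radius at which $B_q\geq0$. It follows that the lower right derivative of $\mathfrak m_q(\rho(\lambda),\lambda)$ is nonnegative at every $\lambda$. It also follows that its left limit never exceeds its value, because $\rho(\lambda^-)\leq\rho(\lambda)$ and $B_q(\rho(\lambda^-),\lambda)\geq0$. A function with these two properties is nondecreasing. Letting $|q|\to|Q|$, we conclude that $\mathfrak m_Q(\rho(\lambda),\lambda)$ is nondecreasing.

As $\lambda\to0$, its limit is at least $\mathfrak m_Q(r_+,0)$, because $\rho\geq r_+$ and $B_Q(r_+,0)\geq0$. As $\lambda\to2$, the data with $K=g$ on the exterior of $\Sigma_\lambda$ satisfy (\ref{DEC}), with $r_A=\rho(\lambda)$. Equation (\ref{hyp}) then gives $M\geq M_0(\rho(\lambda),Q)$. So $\rho$ has a finite limit $\rho_2$, and Eq.~(\ref{B}) gives $\rho_2\geq|Q|$. The Hawking mass therefore tends to $(\rho_2+Q^2/\rho_2)/2=M_0(\rho_2,Q)\leq M$. Altogether,
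\begin{equation}\label{PenroseB}
M\geq\mathfrak m_Q(\rho(\lambda),\lambda)\geq\frac{r_+}{2}\left(1+r_+^2+\frac{Q^2}{r_+^2}\right)\;.
\end{equation}
By Eq.~(\ref{action}), this is the inequality in (B).

We turn to the case of equality, and first show that $X$ contains an exact RNAdS shell. Now $\mathfrak m_Q(\rho(\lambda),\lambda)=M$ for all $\lambda$. We must have $B_Q>0$. Otherwise $\rho(\lambda)$ would minimize $\mathfrak m_Q(\cdot,\lambda)$, and then $M\leq\mathfrak m_Q(r_+,\lambda)<M$. Hence $\rho$ is smooth, $\rho'=\lambda\rho^3/(2B_Q)$, and $\rho\to r_+$ as $\lambda\to0$.

Equation (\ref{growth}) now gives $\int\phi_\eta\leq|\Sigma_\lambda|^2/(4\pi B_Q)$ for all $\eta$. So $\mathcal L$ is invertible, and at $\eta=0$ both (\ref{CS}) and the upper bound in (\ref{B}) are saturated. This means that $\phi_0$ is constant and that $\Sigma_\lambda$ is an umbilic sphere, on which $\rho_{\rm m}=0$ and $E=Q\nu/\rho^2$. By Eq.~(\ref{L1}) the sphere is round.

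By the implicit function theorem, a neighborhood of $\Sigma_\lambda$ is foliated by surfaces $S_{\lambda'}$ with $H=\lambda'$. For $\lambda'$ slightly below $\lambda$, the surface $\Sigma_{\lambda'}$ lies between $S_{\lambda'}$ and $\Sigma_\lambda$. Comparing mean curvatures at the outermost leaf that it touches gives $\Sigma_{\lambda'}=S_{\lambda'}$. These leaves are round and umbilic, with constant lapse and constant Hawking mass. They therefore fill a shell $r_1<r<r_3$, with $r_1>r_+$, on which
\begin{equation}\label{RN}
g=\frac{dr^2}{f}+r^2\sigma\;,\qquad f=1+r^2-\frac{2M}{r}+\frac{Q^2}{r^2}\;,\qquad E=\frac{Q}{r^2}\nu\;.
\end{equation}

Next we show that the exterior of the shell solves the static field equations. The lapse arises as a Lagrange multiplier, as in Refs.~\cite{Corvino,OAIcharge}. Fix $r_2\in(r_1,r_3)$, and let $Z$ be the open region between $r=r_2$ and an arbitrarily large sphere. We consider deformations of order $\varepsilon$ with two parts. The first is any variation of $g$, and any variation $d\varpi$ of $\omega$, with the metric variation and $\varpi$ compactly supported in $Z$. The second replaces $M$ in (\ref{RN}) by $M+\varepsilon a\chi(r)$, where $\chi=1$ up to a radius beyond $r_2$ and $\chi=0$ near $r_3$. The first order change $\dot{\mathcal C}$ of $\mathcal C=R+6-2|E|^2$ is compactly supported in $Z$. We claim that
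\begin{equation}\label{HB}
a\leq C_Z\max(-\dot{\mathcal C})\;,
\end{equation}
with $C_Z$ independent of the deformation.

Only $a>0$ needs proof. Replace the region $r<r_2$ by the RNAdS metric of mass $M+\varepsilon a$, down to its own horizon. For small $x$ we have $(3-\Delta)(x^3-x^4)=5x^4+O(x^5)>0$. A concave nondecreasing function of $x^3-x^4$ therefore gives a positive function $v$ with $(3-\Delta)v\geq0$, which equals $1$ on and inside $Z$ and is proportional to $x^3-x^4$ near infinity. Multiply the deformed metric by $\Psi^4$, where $\Psi=1+\varepsilon bv$. Then
\begin{equation}
\Psi^5\mathcal C_{\rm new}=\Psi\mathcal C-8\Delta\Psi+6(\Psi^5-\Psi)+2|E|^2(\Psi-\Psi^{-3})
\geq\Psi\mathcal C+8\varepsilon b(3-\Delta)v\;.
\end{equation}
This is nonnegative for small $\varepsilon$ if $24b>\max(-\dot{\mathcal C})$. The form (\ref{FG}) is preserved after a change of $x$, and the energy rises by a fixed multiple of $\varepsilon b$.

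The new horizon, of area $\mathcal A$, is still area-minimizing. To see this, let a surface enclose it together with a fraction $\vartheta$ of the sphere $r=r_2$. By Eq.~(\ref{outer}), its part outside this sphere has area at least $4\pi r_2^2\vartheta[1-O(\varepsilon)]\geq\vartheta\mathcal A$. By radial projection, its part inside has area at least $(1-\vartheta)\mathcal A$. So Eq.~(\ref{PenroseB}) applies, and the new energy is at least $M+\varepsilon a$. This proves (\ref{HB}).

By the Hahn-Banach theorem, there is a nonzero positive measure $N$ on $Z$ such that $a=-\int N\dot{\mathcal C}$ for all these deformations. Taking $a=0$ gives, in the sense of distributions,
\begin{equation}
\nabla^2N-(\Delta N)g-N\Ric=2N\left(E\otimes E-|E|^2g\right)\;,\qquad d(NE)=0\;.
\end{equation}
The trace of the first equation is elliptic, so $N$ is smooth, and it is positive by the strong maximum principle. The divergence of the first equation gives $d\mathcal C=0$. Since $\mathcal C$ vanishes on the shell, it vanishes on $Z$. Thus $(g,N,E)$ solves the static Einstein-Maxwell equations. In harmonic coordinates, with a local potential for $NE$, they form an analytic elliptic system. Hence $g$ and $E$ are analytic everywhere outside $r=r_2$ \cite{Morrey}.

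By analyticity, Eq.~(\ref{RN}) continues to hold along the outward normal geodesics of the shell. These geodesics cannot return to $r=r_2$. Indeed $|E|$ strictly decreases along them if $Q\neq0$, and $|\Ric+2g|$ does if $Q=0$. The normal exponential map is therefore a local isometry from the complete RNAdS region $r\geq r_2$ to the exterior of this sphere. It is a covering map that is one-to-one over the boundary, and hence an isometry. Letting $\lambda\to0$ sends $r_2$ to $r_+$, which completes the proof of (B).

\section{Conclusion and discussion}
\label{sec:conc}

We have shown that the generalized free energy of the RNAdS black hole is a global minimum of the constrained static Euclidean action at fixed horizon area and charge. This holds for any number of horizons when $r_+\geq|Q|$, and for a single horizon at every radius above extremality. The underlying inequalities (\ref{PenroseA}) and (\ref{PenroseB}) are deduced from the flat Penrose inequality of Ref.~\cite{OAIcharge}, which is at present a preprint. No other statement from the recent preprints is used in the proofs.

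It is useful to compare these results with the earlier derivations. First, Refs.~\cite{LiWang22,LiWang23,WuLiuWei,WuLiuLiuWei} select a symmetric family of intermediate states. Here that family comes out of a minimization. Equation (\ref{barrier}) shows that neither distortion nor fragmentation lowers the barrier used in kinetic studies. This is a statement about the classical exponent, and it does not determine the prefactor of the transition rate.

Second, Ref.~\cite{LiWang22} restricts the order parameter by requiring $T_H\geq0$. A distorted black hole has no Hawking temperature. For a single horizon, however, the same restriction is the area-charge inequality $B_Q(r_+,0)\geq0$, so it holds without symmetry.

Third, the mass inequalities do not refer to an ensemble. They apply equally to the grand canonical landscape, in which $r_+$ and $Q$ both fluctuate. They also hold for dyons, with $Q^2=Q_e^2+Q_m^2$. One applies them to the field $(Q_eE+Q_mB)/Q$, whose squared norm is at most $|E|^2+|B|^2$.

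Some limitations remain. We have treated static configurations with an area-minimizing horizon and no charged matter outside it. A restriction of some kind is needed, since the constraints alone do not bound the Euclidean action from below \cite{HMS}. For several horizons with $r_+<|Q|$, we do not claim that Eq.~(\ref{A}) is sharp. The single-horizon formula is known to fail in that range when the cosmological constant vanishes \cite{WeinsteinYamada}. Finally, our results do not cover the Kerr-AdS landscape, which would require a Penrose inequality with angular momentum in AdS space.

\end{document}
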